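\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}

\title[Resonances and gaps in the length spectrum]{On resonances and gaps in the length spectrum of convex co-compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a convex co-compact Fuchsian group whose limit set has dimension $\delta$. Jakobson and Naud found explicit strips, depending on $\delta$, in which $\Lambda\backslash\Hyp$ has infinitely many resonances. We give a short proof of their theorem, covering the general and the arithmetic case at once. It examines the gaps between the lengths of closed geodesics, and needs neither the prime geodesic theorem nor any estimate on multiplicities.
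\end{abstract}

\maketitle

\section{Introduction}

On a hyperbolic surface of infinite area, the decay of waves is governed by the resonances of largest real part. This note is about how far to the right infinitely many resonances can be found. Throughout, $\Lambda\subset\mathrm{PSL}_2(\R)$ is a non-elementary convex co-compact group. As in \cite{JN}, this means that $\Lambda$ is discrete and geometrically finite, has no elliptic or parabolic elements, and that $X=\Lambda\backslash\Hyp$ has infinite area. The Hausdorff dimension of its limit set is denoted by $\delta$, so that $0<\delta<1$. The resolvent
$$(\Delta_X-s(1-s))^{-1}:C_0^\infty(X)\rightarrow C^\infty(X)$$
continues meromorphically from $\{\Re(s)>\half\}$ to $\C$, see \cite{MM,Borthwick}. Its poles are the \emph{resonances}, and they form a set $\mathcal R_X$. The \emph{essential spectral gap} is
$$G(\Lambda):=\inf\left\{\rho<\delta\ :\ \mathcal R_X\cap\{\Re(s)\geq\rho\}\ \text{is finite}\right\}.$$

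Naud \cite{Naud} proved that $G(\Lambda)<\delta$, and Bourgain and Dyatlov \cite{BD} proved that $G(\Lambda)<\half$. A recent account of upper bounds is in \cite{Soares}. Jakobson and Naud conjectured that $G(\Lambda)=\delta/2$, and obtained the following lower bounds \cite[Theorem 1.2]{JN}.

\begin{thm}[Jakobson--Naud]\label{main}
Let $\Lambda$ be as above.
\begin{itemize}
\item For $0<\delta\leq\half$, one has $G(\Lambda)\geq\frac{\delta(1-2\delta)}{2}$.
\item For $\delta>\half$, one has $G(\Lambda)\geq\frac{\delta}{2}-\frac14$ provided $\Lambda$ is contained in an arithmetic Fuchsian group.
\end{itemize}
\end{thm}

Their proof inserts a two-parameter family of test functions into an approximate trace formula. A Gaussian mean square of the geometric side is expanded as a sum over pairs of closed geodesics, and the off-diagonal terms are discarded by positivity. The diagonal is then bounded from below by the prime geodesic theorem and, in the arithmetic case, by an estimate on the multiplicities of lengths. Naud later adapted this approach to Anosov flows in an appendix to \cite{JZ}; see also \cite{Petkov} for billiard flows.

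We look instead at the places where the geometric side is \emph{zero}. There is then nothing to expand and no geodesic to produce. All we need to know about the lengths is that there are not too many of them. Let $\PP$ be the set of primitive oriented closed geodesics of $X$, let $l(\gamma)$ be the length of $\gamma$, and let
$$\LL_\Lambda:=\{k\,l(\gamma)\ :\ k\geq1,\ \gamma\in\PP\}.$$
This is a set: each length is counted once. Put
$$\kappa(\Lambda):=\inf\Big\{\kappa>0\ :\ \sum_{\ell\in\LL_\Lambda}e^{-\kappa\ell}<\infty\Big\}.$$
We prove Theorem \ref{main} in the following form.

\begin{thm}\label{general}
For every $\Lambda$ as above, $G(\Lambda)\geq\delta-\left(\delta+\half\right)\kappa(\Lambda)$.
\end{thm}

The two cases of Theorem \ref{main} come from the bounds $\kappa(\Lambda)\leq\delta$ and $\kappa(\Lambda)\leq\half$.

Here is the idea. The interval $[T,T+1]$ contains at most about $e^{\kappa(\Lambda)T}$ distinct lengths. If we smooth the distribution of lengths at a scale $h$ a little below $e^{-\kappa(\Lambda)T}$, the result still vanishes on most of this interval. Yet the resonance at $\delta$ contributes a term of size $e^{\delta T}$ there, which the remainder has to cancel. If only finitely many resonances lie to the right of $\sigma$, Plancherel's theorem bounds the remainder by $e^{\sigma T}h^{-\delta-1/2}$ in $L^2$. Comparing the two sizes gives the theorem.

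Several ingredients are taken over from \cite{JN}: the use of Selberg's zeta function and of a smoothed contour shift, the combination of the Guillop\'e--Lin--Zworski bound with the Borel--Carath\'eodory inequality, and the bounded clustering of arithmetic traces. What changes is the core of the argument, which becomes Proposition \ref{gaps}. The underlying remark, that a counting function cannot follow its main term across a gap, is folklore. Related lower bounds on the growth of Dirichlet series with positive coefficients are due to Hilberdink \cite{Hilberdink}; see also \cite{BH}.

In \S2 we state the facts on the zeta function that we quote, and bound its logarithmic derivative. In \S3 we prove the proposition on Dirichlet series, estimate $\kappa(\Lambda)$, and deduce both theorems.

\section{Selberg's zeta function}

Selberg's zeta function is
$$Z(s):=\prod_{\gamma\in\PP}\prod_{n\geq0}\left(1-e^{-(s+n)l(\gamma)}\right).$$
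We use three published facts, all of which are also used or recalled in \cite{JN}.

\begin{itemize}
\item[(A)] The product converges absolutely for $\Re(s)>\delta$. It extends to an entire function, and $Z(\delta)=0$. See \cite{Patterson,BJP,Borthwick}.
\item[(B)] Every zero of $Z$ outside $\{0,-1,-2,\dots\}$ is a resonance. See \cite{PP} and \cite[Theorem 4.1]{BJP}.
\item[(C)] For every $C_0>0$ there is $C_1>0$ such that $|Z(s)|\leq C_1\exp(C_1|s|^\delta)$ whenever $|\Re(s)|<C_0$. This is the main theorem of \cite{GLZ}. It applies because $\Lambda$ is a Schottky group \cite[Theorem 15.3]{Borthwick}.
\end{itemize}

By (A), for $\Re(s)>\delta$ we have the absolutely convergent expansion
\begin{equation}\label{series}
\frac{Z'(s)}{Z(s)}=\sum_{\gamma\in\PP}\sum_{k\geq1}\frac{l(\gamma)\,e^{-skl(\gamma)}}{1-e^{-kl(\gamma)}}=\sum_{\ell\in\LL_\Lambda}a_\ell\,e^{-s\ell}.
\end{equation}
The values of the coefficients $a_\ell$ will play no role. The next lemma is a standard step, which also appears in \cite[\S3.1]{JN}.

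\begin{lem}\label{growth}
Let $\rho<\sigma<2$, and suppose that $Z$ has finitely many zeros in $\{\Re(s)>\rho\}$. Then $Z'(s)/Z(s)=O(|\Im(s)|^\delta)$ as $|\Im(s)|\to\infty$, uniformly for $\sigma\leq\Re(s)\leq2$.
\end{lem}

\begin{proof}
Set $s_0=2+it$, $R=2-\rho$ and $r=2-\sigma$. For $|t|$ large, $Z$ has a holomorphic logarithm $f$ on the disc $|s-s_0|<R$. By (C), $\Re(f)\leq M$ on this disc, with $M=O(|t|^\delta)$. The product formula gives $\Re(f(s_0))\geq\log Z(2)$. The Borel--Carath\'eodory inequality \cite[\S5.5]{Titchmarsh} now yields
$$|f'(s)|\leq\frac{2R}{(R-r)^2}\big(M-\Re(f(s_0))\big)=O(|t|^\delta)\qquad\text{for }|s-s_0|\leq r.$$
This smaller disc contains the segment $[\sigma+it,2+it]$.
\end{proof}

\section{Proof of the main result}

\subsection{Dirichlet series with few frequencies}

The following statement involves no geometry, and its coefficients are arbitrary complex numbers.

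\begin{propo}\label{gaps}
Let $\LL\subset[0,\infty)$ and $\kappa>0$ satisfy $\sum_{\ell\in\LL}e^{-\kappa\ell}<\infty$, and let $F(s)=\sum_{\ell\in\LL}a_\ell e^{-s\ell}$ converge absolutely for $\Re(s)\geq A$. Let $\sigma<A$ and $\beta\geq0$. Assume that:
\begin{itemize}
\item $F$ extends meromorphically to a neighborhood of $\{\Re(s)\geq\sigma\}$. Its poles in this half-plane are simple, form a finite set $\FF$, and avoid the line $\Re(s)=\sigma$.
\item $F(s)=O(|\Im(s)|^\beta)$ as $|\Im(s)|\to\infty$, uniformly for $\sigma\leq\Re(s)\leq A$.
\end{itemize}
Then every $\lambda\in\FF$ satisfies
$$\Re(\lambda)\leq\sigma+\left(\beta+\half\right)\kappa.$$
\end{propo}

\begin{proof}
Fix $\varphi\in C_0^\infty((-1,1))$ with $\int\varphi=1$, and set $\psi(s)=\int e^{-su}\varphi(u)\,du$. Then $\psi$ is entire, $\psi(0)=1$, and $\psi$ decays faster than any power of $|\Im(s)|$ in vertical strips. Let $T$ be large and put
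$$h=e^{-\kappa T}.$$
Constants below do not depend on $T$. By Fourier inversion, applied term by term,
$$S(u):=\sum_{\ell\in\LL}\frac{a_\ell}{h}\,\varphi\Big(\frac{u-\ell}{h}\Big)=\frac1{2\pi i}\int_{\Re(s)=A}F(s)\psi(hs)e^{su}\,ds.$$
Since $F$ grows polynomially, we may move the contour to $\Re(s)=\sigma$. Writing $r_\lambda\neq0$ for the residue of $F$ at $\lambda$, we pick up
$$M(u):=\sum_{\lambda\in\FF}r_\lambda\psi(h\lambda)e^{\lambda u},$$
and obtain
$$e^{-\sigma u}\big(S(u)-M(u)\big)=\frac1{2\pi}\int_\R F(\sigma+it)\,\psi(h\sigma+iht)\,e^{itu}\,dt.$$
Plancherel's theorem and the inequality $1+|t|\leq h^{-1}(1+h|t|)$ give
\begin{equation}\label{plancherel}
\int_\R e^{-2\sigma u}|S(u)-M(u)|^2\,du\leq C\int_\R\frac{(1+|t|)^{2\beta}}{(1+h|t|)^{2\beta+2}}\,dt\leq 2C\,h^{-2\beta-1}.
\end{equation}

We now restrict this integral to the gaps of $\LL$. Let $U$ be the set of $v\in[0,1]$ such that $T+v$ is at distance at least $h$ from $\LL$. It fills almost all of $[0,1]$, because
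$$1-|U|\leq2h\,\#\big(\LL\cap[T-1,T+2]\big)\leq2e^{2\kappa}\sum_{\ell\in\LL,\ \ell\geq T-1}e^{-\kappa\ell}\longrightarrow0$$
as $T\to\infty$. For $v\in U$ we have $S(T+v)=0$. Hence \eqref{plancherel} implies
\begin{equation}\label{upper}
\int_U|M(T+v)|^2\,dv=O\left(e^{(2\sigma+(2\beta+1)\kappa)T}\right).
\end{equation}

Finally, the finitely many functions $e^{\lambda v}$, $\lambda\in\FF$, are bounded and linearly independent on $[0,1]$. So there are $c_1,c_2>0$ such that every combination $p(v)=\sum b_\lambda e^{\lambda v}$ satisfies
$$\int_0^1|p|^2\geq c_1\sum|b_\lambda|^2\qquad\text{and}\qquad\sup_{[0,1]}|p|^2\leq c_2\sum|b_\lambda|^2.$$
Once $1-|U|\leq c_1/(2c_2)$, it follows that $\int_U|p|^2\geq\frac{c_1}{2}\sum|b_\lambda|^2$. Taking $p(v)=M(T+v)$ and using \eqref{upper}, we find for each $\lambda\in\FF$ that
$$|r_\lambda\psi(h\lambda)|^2e^{2\Re(\lambda)T}=O\left(e^{(2\sigma+(2\beta+1)\kappa)T}\right).$$
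As $T\to\infty$ we have $\psi(h\lambda)\to1$, and the claim follows.
\end{proof}

\subsection{Counting distinct lengths}

Arithmeticity enters only through the bounded clustering theorem of Luo and Sarnak \cite{LS} (see also \cite[\S1]{GL}):
\begin{itemize}
\item[(D)] If $\Lambda_0$ is an arithmetic Fuchsian group, there is $B>0$ such that each interval $[n,n+1]$ contains at most $B$ elements of the set $\{|\mathrm{Tr}(g)|:g\in\Lambda_0\}$.
\end{itemize}
For $\Lambda_0=\mathrm{PSL}_2(\mathbb Z)$ this holds simply because traces are integers.

\begin{lem}\label{count}
We always have $\kappa(\Lambda)\leq\delta$. If $\Lambda$ is contained in an arithmetic Fuchsian group, then $\kappa(\Lambda)\leq\half$.
\end{lem}

\begin{proof}
By (A), the sum $\sum_{\gamma\in\PP}\sum_{k\geq1}e^{-\kappa kl(\gamma)}$ is finite for $\kappa>\delta$, which gives the first bound. For the second, the injective map $\ell\mapsto2\cosh(\ell/2)$ sends $\LL_\Lambda$ into $\{|\mathrm{Tr}(g)|:g\in\Lambda\}$, and $2\cosh(\ell/2)\leq2e^{\ell/2}$. So (D) gives
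$$\sum_{\ell\in\LL_\Lambda}e^{-\kappa\ell}\leq B\sum_{n\geq2}(n/2)^{-2\kappa},$$
which is finite for $\kappa>\half$.
\end{proof}

\subsection{Main proof}

Let $\rho<\delta$ be such that $\{\Re(s)\geq\rho\}$ contains finitely many resonances. By (B), it also contains finitely many zeros of $Z$. Choose $\kappa>\kappa(\Lambda)$, and choose $\sigma\in(\rho,\delta)$ which is not the real part of a zero.

The poles of $F=Z'/Z$ are the zeros of $Z$, and they are simple. By \eqref{series} and Lemma \ref{growth}, Proposition \ref{gaps} applies to $F$ with $\LL=\LL_\Lambda$, $A=2$ and $\beta=\delta$. By (A), one of the poles is $\delta$. Therefore
$$\delta\leq\sigma+\left(\delta+\half\right)\kappa.$$
Letting $\sigma\downarrow\rho$ and $\kappa\downarrow\kappa(\Lambda)$ gives $\rho\geq\delta-(\delta+\half)\kappa(\Lambda)$. This proves Theorem \ref{general}.

By Lemma \ref{count}, we conclude that
$$G(\Lambda)\geq\delta-\left(\delta+\half\right)\delta=\frac{\delta(1-2\delta)}{2}$$
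for every $\Lambda$, and that
$$G(\Lambda)\geq\delta-\half\left(\delta+\half\right)=\frac\delta2-\frac14$$
when $\Lambda$ is contained in an arithmetic group. This proves Theorem \ref{main}. \qed

\bigskip
We close with two comments. First, the only zero of $Z$ whose existence was used is $s=\delta$. We did not need it to be simple, nor to be the only zero on the line $\Re(s)=\delta$, which is the fact behind the prime geodesic theorem.

Second, the constant $\beta+\half$ in Proposition \ref{gaps} cannot be lowered in general. For the Riemann zeta function and $\sigma<0$, one may take $\beta=\half-\sigma$ and any $\kappa>1$. At the pole $s=1$ the conclusion reads $1\leq\sigma+(1-\sigma)\kappa$, which becomes an equality as $\kappa\downarrow1$.

\end{document}
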